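\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}

\title[Arrangements of large distances]{Arrangements of Large Distances and a Conjecture of Erd\H{o}s, Lov\'asz and Vesztergombi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Join two points of a planar $n$-point set when their distance is one of the $k$ largest distances of the set. In 1989, Erd\H{o}s, Lov\'asz and Vesztergombi showed that for a convex polygon this graph is $3k$-colorable, and conjectured that the optimal bound is $2k+1$. We study the graph through monotone chains in a two-dimensional grid, adapting the approach of Farber and Mandelshtam to large minors in the positive Grassmannian. First, we prove the conjecture in a stronger form: the graph becomes bipartite after at most $2k-1$ vertices are deleted. Next, we lower the known bound on its number of edges from $(2k-1)n$ to $(\frac32k+1)n$. Lastly, for arbitrary planar sets we lower the bound on the number of edges from $O(nk^2)$ to $O(nk\log k)$, which is optimal up to a factor $O(\sqrt{\log k})$.
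\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the graph formed by the $k$ largest distances of a finite set in the plane. This graph links the theory of thrackles with the problems of Erd\H{o}s on distinct and repeated distances \cite{Erd}. For points on a circle, it is also an arrangement of large minors in the positive Grassmannian \cite{FM,FP}.

Hopf and Pannwitz \cite{HP} showed in 1934 that the largest distance among $n$ points occurs at most $n$ times. Vesztergombi \cite{V85,V87} proved that the $k$-th largest distance occurs at most $2kn$ times, and at most $kn$ times if the points are in convex position. In another direction, Altman \cite{Alt} confirmed the conjecture of Erd\H{o}s that a convex $n$-gon determines at least $\lfloor n/2\rfloor$ distances. Equivalently, the graph of the $k$ largest distances of a convex polygon has no clique on more than $2k+1$ vertices.

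Erd\H{o}s, Lov\'asz and Vesztergombi \cite{ELV} conjectured that $2k+1$ bounds the chromatic number as well. They proved the bound $3k$, and showed that three colors suffice once $n$ exceeds a constant multiple of $k^2$. We know of no later improvement of the bound $3k$. They also proved that the graph has at most $3kn$ edges, and conjectured that it has at most $kn$. Mori\'c and Pritchard \cite{MP} obtained $(2k-1)n$, and verified the bound $kn$ by computer for $k\le4$ and large $n$.

Our starting point is the work of Farber and Mandelshtam \cite{FM} on $t$-th largest minors. They place the minors on a grid and apply a sorting inequality along it. This produces strictly decreasing chains that start at the largest minors, so a minor of small rank can only be a few steps away from them. We carry this plan over to distances, and prove the coloring conjecture for all $n$ and $k$ (Theorem~\ref{thm:color}). The same grid gives the bound $(\frac32k+1)n$ on the number of edges (Theorem~\ref{thm:edges}). This improves on \cite{MP} for every $k\ge5$, although it does not reach the conjectured $kn$. For sets that are not in convex position, we replace the grid by shallow cuttings and improve the order of magnitude of Vesztergombi's bounds (Theorems~\ref{thm:general} and~\ref{thm:single}).

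\section{Background}

Let $S$ be a set of $n\ge3$ points in the plane, and let $d_1>d_2>\cdots$ be the distinct distances between its points. We write $m_r$ for the number of unordered pairs at distance $d_r$. The set $S$ is in \emph{convex position} if each of its points is a vertex of its convex hull.

\begin{definition}
A pair of points of $S$ is \emph{long} if its distance is at least $d_k$. The \emph{graph of large distances} $G(S,k)$ has vertex set $S$, and its edges are the long pairs. The \emph{height} of the distance $d_r$ is $h(d_r)=k+1-r$.
\end{definition}

Thus long pairs have heights $1,\dots,k$, and all other pairs have height at most $0$. If $S$ has fewer than $k$ distances, we take $G(S,k)$ to be complete. Our upper bounds increase with $k$, so in proving them we may assume that $d_k$ exists.

The following two conjectures were posed in \cite{ELV}.

\begin{conjecture}\label{conj:color}
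If $S$ is in convex position, then $\chi(G(S,k))\le2k+1$.
\end{conjecture}

\begin{conjecture}\label{conj:edges}
If $S$ is in convex position, then $m_1+\dots+m_k\le kn$.
\end{conjecture}

\begin{example}\label{ex:regular}
Let $S$ be a regular polygon with $n=2s+1$ vertices, where $s\ge k$. Two vertices are at distance $d_r$ when they are $s+1-r$ steps apart. Hence $G(S,k)$ has exactly $kn$ edges. For $s=k$ it is the complete graph on $2k+1$ vertices. So neither conjectured bound can be lowered.
\end{example}

Let us explain the relation with minors. If $0\le\alpha_1<\dots<\alpha_n<\pi$, then the points $(\cos2\alpha_i,\sin2\alpha_i)$ have distances $2\sin(\alpha_j-\alpha_i)$ for $i<j$. These are the maximal minors $\Delta_{ij}$ of the matrix with columns $\sqrt2(\cos\alpha_i,\sin\alpha_i)^T$, which represents a point of the positive Grassmannian $Gr^+(2,n)$. The chains in \cite{FM} come from Skandera's inequalities \cite{Ska}, such as
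$$\Delta_{ac}\Delta_{bd}>\Delta_{ad}\Delta_{bc}\qquad(a<b<c<d),$$
and they start from a maximal sorted collection of largest minors.

The distances of a general convex polygon do not satisfy the Pl\"ucker relations, and the largest distance may occur only once. So the theorems of \cite{FM} do not apply to them. The grid is still available, and so is an additive form of the sorting inequality. We describe both in the next section.

\section{The Grid of Arcs}\label{sec:grid}

From here until Section~\ref{sec:general}, the set $S$ is in convex position. We label its points counterclockwise by $p_i$, $i\in\Z$, with $p_{i+n}=p_i$. Lemmas~\ref{lem:sort}, \ref{lem:flat} and~\ref{lem:altman} below are classical; see \cite[Section~3]{MP}, where they are collected from \cite{Alt,ELV,V85}. We include proofs of the forms that we need.

\subsection{Arcs and sorting}

\begin{definition}
An \emph{arc} is an interval of integers $[i,j]$ with $i\le j<i+n$, which we identify with the points $p_i,\dots,p_j$. We put
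$$f(i,j)=|p_i-p_j|,\qquad D(i,j)=\max\{f(x,y): i\le x\le y\le j\},$$
and call $D(i,j)$ the \emph{diameter} of the arc. The arc is \emph{long} if $f(i,j)\ge d_k$. For $i<j$, its \emph{height} is $h(f(i,j))$. The arcs with first endpoint $i$ form \emph{row} $i$ of the grid, ordered by inclusion. The arcs with last endpoint $j$ form \emph{column} $j$.
\end{definition}

When counting, we identify $[i,j]$ with $[i+n,j+n]$. There are then $n$ rows and $n$ columns, and each pair of points is the pair of endpoints of two arcs. Reflecting the polygon and reversing the labels interchanges rows and columns.

\begin{lemma}\label{lem:sort}
If $a<b<c<d<a+n$, then $f(a,c)+f(b,d)>f(a,d)+f(b,c)$.
\end{lemma}

\begin{proof}
Let $z$ be the point where $p_ap_c$ crosses $p_bp_d$. Add the triangle inequalities for $p_azp_d$ and $p_bzp_c$.
\end{proof}

Let $\varepsilon_i\in(0,\pi)$ be the exterior angle at $p_i$, so that any $n$ consecutive $\varepsilon_i$ add up to $2\pi$. Choose arguments $\theta_i$ of the vectors $p_{i+1}-p_i$ with $\theta_i-\theta_{i-1}=\varepsilon_i$. For $i<j<i+n$, the \emph{direction} of $[i,j]$ is
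$$\psi(i,j)=\theta_i+\angle p_{i+1}p_ip_j .$$
For $u<v<w<u+n$, the angles of the triangle $p_up_vp_w$ at $p_u$, $p_v$ and $p_w$ are, respectively,
\begin{equation}\label{eq:angles}
\psi(u,w)-\psi(u,v),\qquad \pi-\psi(v,w)+\psi(u,v),\qquad \psi(v,w)-\psi(u,w).
\end{equation}
Indeed, the first formula follows from the definition. If $v=u+1$, then so does the second, and hence the third. Adding angles at $p_w$ gives the third formula for all $v$, and then the second follows. In particular, $\psi$ is strictly increasing in each variable.

\begin{definition}
An arc $[a,d]$ is \emph{flat} if $\varepsilon_{a+1}+\dots+\varepsilon_{d-1}\le\pi$.
\end{definition}

Every subarc of a flat arc is flat.

\begin{lemma}\label{lem:flat}
If $[a,d]$ is flat and $a<b<c<d$, then
$$f(b,c)<\max\{f(a,c),f(b,d)\}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:angles} and the monotonicity of $\psi$,
$$\angle p_ap_bp_c+\angle p_bp_cp_d=2\pi-\psi(c,d)+\psi(a,b)\ge2\pi-\theta_{d-1}+\theta_a\ge\pi .$$
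So one of these two angles is at least $\pi/2$. The side opposite to it, which is $p_ap_c$ or $p_bp_d$, is longer than $p_bp_c$.
\end{proof}

\begin{corollary}\label{cor:grow}
If $[a,d]$ is flat and $d\ge a+2$, then
$$D(a+1,d-1)<\max\{D(a,d-1),D(a+1,d)\}\le D(a,d).$$
\end{corollary}

\begin{proof}
If $d=a+2$, the left side is $0$. Otherwise, apply Lemma~\ref{lem:flat} to a pair $b<c$ that attains $D(a+1,d-1)$.
\end{proof}

\subsection{Records}

\begin{definition}
An arc $[i,j]$ with $i<j$ is a \emph{row record} if $f(i,j)>f(i,x)$ for all $i<x<j$. It is a \emph{column record} if $f(i,j)>f(x,j)$ for all $i<x<j$. If it is neither, we call it a \emph{pit}.
\end{definition}

\begin{example}\label{ex:square}
In a square, the arc $[0,3]$ is flat, and it is a pit. Note that $D(0,3)=D(1,3)=D(0,2)$, so deleting an endpoint of an arc need not decrease its diameter.
\end{example}

The next lemma is essentially \cite[Lemma~1]{Alt}. It says that there are no pits below a largest distance.

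\begin{lemma}\label{lem:altman}
Let $[a,b]$ be an arc with $f(a,b)=d_1$. Then $[a,b]$ is flat, and no proper subarc of $[a,b]$ is a pit.
\end{lemma}

\begin{proof}
We may assume that $b\ge a+2$. In a triangle, both angles adjacent to a longest side are acute. Hence $\psi(a,b)-\theta_a$ and $\theta_{b-1}-\psi(a,b)$ are less than $\pi/2$, and $[a,b]$ is flat.

Let $[i,j]$ be a proper subarc with $i<j$. Suppose that it is not a row record, say $f(i,x)\ge f(i,j)$ with $i<x<j$. Then
$$\angle p_ip_jp_x\ \ge\ \angle p_ip_xp_j\ >\ \angle p_ap_xp_b\ \ge\ \angle p_ap_bp_x .$$
Here the first inequality holds because $f(i,x)\ge f(i,j)$, the second because the subarc is proper, and the third because $f(a,b)\ge f(a,x)$. By \eqref{eq:angles}, we obtain
$$\psi(x,j)-\psi(i,j)>\psi(x,b)-\psi(a,b).$$
Since $\psi(x,j)\le\psi(x,b)$, this gives $\psi(i,j)<\psi(a,b)$.

If instead $f(y,j)\ge f(i,j)$ with $i<y<j$, the same argument gives $\angle p_jp_ip_y>\angle p_bp_ap_y$, that is,
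$$\psi(i,j)-\psi(i,y)>\psi(a,b)-\psi(a,y).$$
Since $\psi(i,y)\ge\psi(a,y)$, this gives $\psi(i,j)>\psi(a,b)$. The two conclusions exclude each other, so $[i,j]$ is not a pit.
\end{proof}

\section{Coloring the Graph of Large Distances}

This section proves Conjecture~\ref{conj:color}. We show that two color classes can be taken to be arcs, and all the others to be single points.

\begin{theorem}\label{thm:color}
Let $S$ be in convex position and let $k\ge1$. There are two disjoint arcs, each of diameter less than $d_k$, that together contain all but at most $2k-1$ points of $S$. Consequently, $G(S,k)$ can be made bipartite by deleting at most $2k-1$ vertices, and
$$\chi(G(S,k))\le2k+1 .$$
\end{theorem}

By Example~\ref{ex:regular}, the numbers $2k-1$ and $2k+1$ are best possible for every $k$.

Lemma~\ref{lem:altman} yields a decreasing chain of chords, and this is how Altman counted distances. Such a chain does not give a coloring, since an arc whose endpoints are close may still contain long pairs. We therefore run the descent on the diameters of arcs, one point at a time. The following lemma plays the role of the monotonicity of minors along oriented Young graphs in \cite[Section~5.2]{FM}. Example~\ref{ex:square} shows that it fails for general flat arcs.

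\begin{lemma}\label{lem:descent}
Let $[a,b]$ be an arc with $f(a,b)=d_1$, and let $[i,j]$ be a proper subarc of it with $i<j$. Then
$$D(i+1,j)<D(i,j)\qquad\text{or}\qquad D(i,j-1)<D(i,j).$$
\end{lemma}

\begin{proof}
This is clear if $j=i+1$. Let $j\ge i+2$, and suppose that
$$D(i+1,j)=D(i,j-1)=D(i,j).$$
The arc $[i,j]$ is flat by Lemma~\ref{lem:altman}, so $D(i+1,j-1)<D(i,j)$ by Corollary~\ref{cor:grow}. A pair that attains $D(i,j-1)$ must therefore contain $p_i$. This gives $i<x<j$ with $f(i,x)=D(i,j)\ge f(i,j)$. Likewise, a pair that attains $D(i+1,j)$ contains $p_j$, which gives $i<y<j$ with $f(y,j)\ge f(i,j)$. So $[i,j]$ is a pit, contrary to Lemma~\ref{lem:altman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Among the arcs $[a,b]$ with $f(a,b)=d_1$, choose one for which $b-a$ is minimal. The complementary arc $[b,a+n]$ has the same endpoints, so $b-a\le\lfloor n/2\rfloor\le n-2$. Hence $S$ is the disjoint union of the point $p_b$ and the two nonempty arcs
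$$X=[a,b-1],\qquad Y=[b+1,a+n-1].$$
These are proper subarcs of $[a,b]$ and $[b,a+n]$, respectively. The diameter of $X$ is less than $d_1$ by the minimality of $b-a$. The diameter of $Y$ is less than $d_1$ by Corollary~\ref{cor:grow}, since $[b,a+n]$ is flat by Lemma~\ref{lem:altman}.

As long as $X$ has diameter at least $d_k$, use Lemma~\ref{lem:descent} to delete an endpoint of $X$ so that its diameter strictly decreases. The diameters just before the deletions are distinct elements of $\{d_2,\dots,d_k\}$. So the process stops after at most $k-1$ deletions, with an arc of diameter less than $d_k$. Do the same with $Y$.

Together with $p_b$, we have deleted at most $2(k-1)+1=2k-1$ points. The two remaining arcs are independent sets of $G(S,k)$. Give one color to each of them, and a color of its own to each deleted point.
\end{proof}

\begin{example}
For the regular $9$-gon and $k=2$, take $[a,b]=[0,4]$. Then $X=[0,3]$ and $Y=[5,8]$ both have diameter $d_2$. One deletion from each gives the color classes $\{p_0,p_1,p_2\}$, $\{p_5,p_6,p_7\}$, $\{p_3\}$, $\{p_4\}$ and $\{p_8\}$.
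\end{example}

\section{The Number of Large Distances}

We now count the edges of $G(S,k)$. The first part of this section treats convex position, using the grid of Section~\ref{sec:grid}. The second part treats arbitrary planar sets, as well as the multiplicity of a single distance.

\subsection{Convex polygons}

Our result towards Conjecture~\ref{conj:edges} is the following.

\begin{theorem}\label{thm:edges}
If $S$ is in convex position, then
$$m_1+\dots+m_k\le\left(\tfrac32k+1\right)n .$$
\end{theorem}

The idea of the proof is as follows. A row has at most $k$ long row records. If such a record skips a height, then it uses up two heights in its row. If it does not, then the sorting inequality shows that it is the only such record of its height in its column. Either way it can be counted twice. When a long arc fails to be a record, the sorting inequality produces an increasing chain in another row or column, and this chain limits the number of failures.

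We first discard a few pairs, so that every remaining arc can be extended at both ends. Call an arc $[i,j]$ with $i<j$ \emph{inner} if $\varepsilon_i+\dots+\varepsilon_j\le\pi$. An inner arc omits at least two points of $S$, since each exterior angle is less than $\pi$. Hence $[i-1,j+1]$ is an arc, and it is flat. Let $\A$ be the set of long inner arcs.

\begin{lemma}\label{lem:thrackle}
We have $m_1+\dots+m_k\le|\A|+n$.
\end{lemma}

\begin{proof}
Consider the chords for which neither of the two arcs is inner. Two disjoint such chords would cut off two disjoint arcs, each with a sum of exterior angles greater than $\pi$. This is impossible, so these chords form a thrackle. Distinct chords $p_ip_j$ with the same value of $i+j$ modulo $n$ are disjoint. Hence the thrackle has at most $n$ chords.
\end{proof}

The next lemma provides the increasing chains.

\begin{lemma}\label{lem:chain}
Let $[a,c]$ be flat, let $a<x<b<c$, and suppose that $f(x,b)\ge f(a,b)$. Then $f(x,y)>f(a,y)$ for all $b<y\le c$, and
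$$f(x,b)<f(x,b+1)<\dots<f(x,c).$$
\end{lemma}

\begin{proof}
Suppose that $b\le y<c$ and $f(x,y)\ge f(a,y)$. Apply Lemmas~\ref{lem:sort} and~\ref{lem:flat} to $a<x<y<y+1$. The first gives $f(x,y+1)>f(a,y+1)$. The second gives $f(x,y)<\max\{f(a,y),f(x,y+1)\}$, and hence $f(x,y)<f(x,y+1)$. Both claims follow by induction on $y$.
\end{proof}

\begin{definition}
An arc in $\A$ is \emph{deep} if it contains a long pit, possibly itself. Otherwise it is \emph{shallow}. A deep arc $[i,j]$ is \emph{horizontal} if $D(i,j+1)>D(i,j)$, and \emph{vertical} if $D(i-1,j)>D(i,j)$.

A row record $[i,j]$ of height $t$ is a \emph{tight} row record if some arc $[i,x]$ with $i<x<j$ has height $t-1$, and a \emph{loose} row record otherwise. It is a \emph{pure} row record if it is not a column record. Tight, loose and pure column records are defined symmetrically.
\end{definition}

Every shallow arc is a row record or a column record. Every deep arc is horizontal or vertical, by Corollary~\ref{cor:grow} applied to $[i-1,j+1]$. In each row, the shallow arcs precede the deep ones.

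\begin{lemma}\label{lem:count}
Among the arcs of $\A$ in a fixed row, let
\begin{itemize}
\item $r$, $r_{\rm loose}$ and $r_{\rm pure}$ be the numbers of shallow arcs that are row records, loose row records and pure row records, respectively;
\item $c_{\rm tight}$ be the number of shallow arcs that are tight column records;
\item $q$ and $q_{\rm hor}$ be the numbers of deep arcs and horizontal deep arcs.
\end{itemize}
Then
\begin{align}
r+r_{\rm loose}+q_{\rm hor}&\le k+1,\label{eq:one}\\
c_{\rm tight}+r_{\rm pure}+q_{\rm hor}&\le k,\label{eq:two}\\
r_{\rm pure}+q&\le k-1.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
Let $i$ be the index of the row.

\smallskip\noindent\textbf{Inequality \eqref{eq:one}.}
Give each shallow row record of height $t$ the label $t$, and also the label $t-1$ if it is loose. Give each horizontal deep arc $[i,j]$ the label $h(D(i,j+1))$. All labels lie in $\{0,1,\dots,k\}$, so it suffices to show that they are distinct.

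Each label of a shallow row record exceeds the heights of all earlier arcs in the row. The earlier labelled arcs are shallow, and their labels are at most their heights. The label of a horizontal deep arc $[i,j]$ exceeds $h(D(i,j))$, while every label of an earlier arc is at most $h(D(i,j))$. So the labels strictly increase along the row.

\smallskip\noindent\textbf{Inequality \eqref{eq:two}.}
Label the arcs counted by $c_{\rm tight}$ or $r_{\rm pure}$ with their heights, and label the horizontal deep arcs as before. The labels now lie in $\{1,\dots,k\}$. As above, the label of a pure row record or of a horizontal deep arc exceeds all earlier labels. By the first claim of Lemma~\ref{lem:chain}, no inner arc that comes after a pure row record is a column record. So it remains to show that two tight column records $[i,j]$ and $[i,j']$, with $j<j'$, have different heights.

Suppose that both have height $t$. Choose $i<x<j$ such that $[x,j]$ has height $t-1$. By Lemma~\ref{lem:sort},
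$$f(i,j)+f(x,j')>f(i,j')+f(x,j),$$
so $f(x,j')>f(x,j)$. Thus $[x,j']$ has height at least $t$, and $[i,j']$ is not a column record. This is a contradiction.

\smallskip\noindent\textbf{Inequality \eqref{eq:three}.}
We may assume that $r_{\rm pure}+q>0$. Let $[i,j]$ be the first arc counted by this sum, and let $[i,l]$ be the last inner arc of the row. Then $r_{\rm pure}+q\le l-j+1$.

The arc $[i,j]$ contains a long arc $[a,b]$ that is not a column record: we take $[i,j]$ itself if it is shallow, and a long pit if it is deep. Choose $a<x<b$ with $f(x,b)\ge f(a,b)$. Since $[i,l]$ is inner, $[a,l+1]$ is flat. Lemma~\ref{lem:chain} gives
$$d_k\le f(x,b)<f(x,b+1)<\dots<f(x,l+1).$$
Hence $l+2-b\le k$. As $b\le j$, we conclude that $l-j+1\le k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
By reflection, Lemma~\ref{lem:count} also holds for columns, with the two kinds of records interchanged and with vertical arcs in place of horizontal ones. Add the three inequalities over all $n$ rows and all $n$ columns. The right sides add up to $6kn$. We claim that every arc of $\A$ is counted at least four times on the left.

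A shallow row record is counted once by the term $r$ for its row. It is counted a second time in \eqref{eq:one} for its row if it is loose, and in \eqref{eq:two} for its column if it is tight. Symmetrically, being a column record contributes two counts to a shallow arc. This gives four counts for a shallow arc that is a record of both kinds.

A shallow pure row record receives two further counts, from the terms $r_{\rm pure}$ in \eqref{eq:two} and \eqref{eq:three} for its row. The same holds for a shallow pure column record and its column.

A deep arc is counted in \eqref{eq:three} for both its row and its column. It is also counted in \eqref{eq:one} and \eqref{eq:two} for its row if it is horizontal, and for its column if it is vertical.

This proves the claim, so $4|\A|\le6kn$. The theorem now follows from Lemma~\ref{lem:thrackle}.
\end{proof}

\subsection{Arbitrary planar sets}\label{sec:general}

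We now drop the assumption of convex position. Summing Vesztergombi's bound $m_r\le2rn$ gives $m_1+\dots+m_k=O(nk^2)$. We improve both of these estimates. All implied constants below are absolute.

Recall that the \emph{degeneracy} of a graph is the largest minimum degree of an induced subgraph. If the degeneracy is $\delta$, then any $N$ vertices span at most $\delta N$ edges.

\begin{theorem}\label{thm:general}
For every finite planar set $S$ and every $k\ge2$, the degeneracy of $G(S,k)$ is $O(k\log k)$. In particular,
$$m_1+\dots+m_k=O(nk\log k).$$
\end{theorem}

\begin{theorem}\label{thm:single}
For every finite planar set $S$ and every $k\ge2$, we have
$$m_k=O\big(n(k\log k)^{1/3}\big).$$
If $S$ is in convex position, then $m_k=O(n\log k)$.
\end{theorem}

We will show that many long pairs lie within small subsets of $S$, and apply the following known bounds to these subsets.

\begin{theorem}\label{thm:known}
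Let $P$ be a set of $N\ge2$ points in the plane.
\begin{enumerate}
\item {\rm(Guth and Katz \cite[Proposition~2.2]{GK})} There are $O(N^3\log N)$ quadruples $(p,q,p',q')\in P^4$ with $|p-q|=|p'-q'|\ne0$.
\item {\rm(Spencer, Szemer\'edi and Trotter \cite{SST})} Each distance occurs $O(N^{4/3})$ times in $P$.
\item {\rm(F\"uredi \cite{Fur})} If $P$ is in convex position, then each distance occurs $O(N\log N)$ times in $P$.
\end{enumerate}
\end{theorem}

The subsets come from the three-dimensional case of Matou\v{s}ek's shallow cutting lemma. Using shallow cuttings on the points of small degree is an idea from the work of Chan and Har-Peled \cite{CH} on incidences between points and halfspaces.

\begin{theorem}[\cite{Mat}]\label{thm:cutting}
Consider $N$ nonvertical planes in general position in $\R^3$, and let $1\le K\le N$. The set of points with at most $K$ planes below them can be covered by $O(N/K)$ closed, possibly unbounded tetrahedra, such that the interior of each is met by at most $K$ of the planes.
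\end{theorem}

\begin{lemma}\label{lem:cover}
Let $P\subset S$ have $N$ points, and let $K$ be an integer with $1\le K\le N$. For $p\in P$, let $\Gamma(p)$ be the set of its neighbors in $G(S,k)$ that lie in $P$. Call $p$ \emph{light} if $|\Gamma(p)|\le K$. Then there are $O(N/K)$ subsets of $P$, each of size at most $3K$, such that for every light $p$ one of them contains $\{p\}\cup\Gamma(p)$.
\end{lemma}

\begin{proof}
Choose $0<d<d_k$ larger than all distances of $S$ that are less than $d_k$. Lift $p\in P$ to the point $\hat p=(p,|p|^2)\in\R^3$, and associate with $q\in P$ the plane
$$H_q=\{(x,z)\in\R^2\times\R:\ z=2\langle x,q\rangle-|q|^2+d^2\}.$$
Then $H_q$ passes strictly below $\hat p$ if $q\in\Gamma(p)$, and strictly above $\hat p$ otherwise. This remains true after a small perturbation that puts the planes in general position.

Apply Theorem~\ref{thm:cutting}, and assign each light point to one tetrahedron containing its lift. For each tetrahedron $T$ that is used, fix a point $p_T$ assigned to it. Let $Z_T$ consist of $\Gamma(p_T)$ and of all $q$ for which $H_q$ meets the interior of $T$. Then $|Z_T|\le2K$. If $p$ is assigned to $T$ and $q\in\Gamma(p)\setminus\Gamma(p_T)$, then $H_q$ strictly separates $\hat p$ from $\hat p_T$, so it meets the interior of $T$. Hence $\Gamma(p)\subset Z_T$.

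Split the points assigned to $T$ into as few groups of size at most $K$ as possible, and add $Z_T$ to each group. The number of sets obtained is at most $N/K$ plus the number of tetrahedra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\delta\ge1$ be the degeneracy of $G(S,k)$. Let $P$ induce a subgraph of minimum degree $\delta$, and put $N=|P|$, so that $N>\delta$. This subgraph has at most $\delta N$ edges, so at least $N/2$ of its vertices have degree at most $4\delta$.

Apply Lemma~\ref{lem:cover} with $K=\min\{4\delta,N\}$. At least $N/2$ points are light, so at least $\delta N/4$ edges of the subgraph have a light endpoint. These edges are covered by $O(N/\delta)$ sets of size at most $12\delta$. One of these sets therefore contains at least $c\delta^2$ long pairs, where $c>0$ is absolute.

Long pairs have at most $k$ different lengths. By the Cauchy--Schwarz inequality and Theorem~\ref{thm:known}(1),
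$$\frac{c^2\delta^4}{k}=O\big(\delta^3\log(12\delta)\big).$$
Thus $\delta=O(k\log(12\delta))$, and so $\delta=O(k\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\delta$ again be the degeneracy of $G(S,k)$. We claim that every nonempty $P\subset S$ has a point at distance exactly $d_k$ from only $O(\delta^{1/3})$ points of $P$.

Put $N=|P|$. If $N\le4\delta$, the claim follows from Theorem~\ref{thm:known}(2). Otherwise, apply Lemma~\ref{lem:cover} with $K=4\delta$. As before, at least $N/2$ points are light. Each of the $O(N/\delta)$ subsets contains $O(\delta^{4/3})$ pairs at distance $d_k$. So the light points belong to $O(N\delta^{1/3})$ such pairs of $P$ in total, and the claim follows.

Deleting such points one at a time gives $m_k=O(n\delta^{1/3})$. The first assertion now follows from Theorem~\ref{thm:general}.

If $S$ is in convex position, the same argument with Theorem~\ref{thm:known}(3) gives $m_k=O(n\log(2\delta))$. The subgraph of $G(S,k)$ induced by a subset $P$ is contained in $G(P,k)$. Hence Theorem~\ref{thm:edges} gives $\delta\le3k+2$, which proves the second assertion.
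\end{proof}

The $t\times t$ square grid determines $O(t^2/\sqrt{\log t})$ distances \cite{Erd}. So $G(S,k)$ can be a complete graph on $\Omega(k\sqrt{\log k})$ vertices, and Theorem~\ref{thm:general} is optimal up to a factor $O(\sqrt{\log k})$. Greedy coloring now gives our last statement. For the ordinary chromatic number, its upper bound also follows directly from \cite{GK} and the standard fact that a unit disk graph with independence number $\alpha$ is covered by $3\alpha$ cliques.

\begin{corollary}
Let $k\ge2$. Over all finite planar sets $S$, the largest possible average degree, chromatic number and list chromatic number of $G(S,k)$ are each $\Omega(k\sqrt{\log k})$ and $O(k\log k)$.
\end{corollary}

\end{document}
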